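# A short proof of the Grossi–Pistoia theorem on multiple blow-up for the sinh-Poisson equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grossi and Pistoia proved that, in a centrally symmetric planar domain, the sinh-Poisson equation has solutions that blow up at the centre with masses $4\pi k(k-1)$ and $4\pi k(k+1)$, for every $k$. We give a short, self-contained proof. The hard step of the known proof is a blow-up analysis of the linearized operator. We replace it by an explicit approximate inverse, built from products of hyperbolic tangents.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain with $0\in\Omega$, and let $G$ be its Dirichlet Green function. Consider

$$-\Delta u=\lambda(e^u-e^{-u})\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1}$$

The masses at the origin of a family of solutions $u_\lambda$ are

$$m_\pm(0)=\lim_{R\to0}\lim_{\lambda\to0}\int_{B(0,R)}\lambda e^{\pm u_\lambda}\,dx .$$

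Jost, Wang, Ye and Zhou [JWYZ] showed that blow-up masses are multiples of $8\pi$. By an identity of Ohtsuka and Suzuki [OS], they must then be $4\pi k(k-1)$ and $4\pi k(k+1)$ for some integer $k\ge1$. It was asked in [JWYZ] whether $k\ge2$ occurs. Grossi and Pistoia answered this question.

**Theorem** ([GP, Theorem 1.1]). *Assume $0\in\Omega=-\Omega$, and let $k\ge1$ be an integer. There is $\lambda_k>0$ such that for every $\lambda\in(0,\lambda_k)$ problem (1) has a classical solution with $u_\lambda(x)=u_\lambda(-x)$ and the following properties as $\lambda\to0$.*

*(a) $u_\lambda\to(-1)^k8\pi k\,G(\cdot,0)$ uniformly on compact subsets of $\overline\Omega\setminus\{0\}$.*

*(b) $m_\pm(0)=4\pi k\,\big(k\pm(-1)^k\big)$.*

*(c) There are radii $r_1<\dots<r_k$, tending to $0$, such that $(-1)^ju_\lambda\to+\infty$ uniformly on $|x|=r_j$. In particular, for $k\ge2$ the solution changes sign and the origin is a multiple nodal blow-up point.*

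This statement corrects two slips in the arXiv version of [GP].

- The labels $m_+$ and $m_-$ are interchanged there. By the divergence theorem, (a) forces $m_+(0)-m_-(0)=(-1)^k8\pi k$. The printed labels are those of the solution $-u_\lambda$.
- The word "sign-changing" applies only for $k\ge2$. For $k=1$ the solution has one sign, both here and in [GP]; see the remark at the end.

### Previous proofs

The proof in [GP] perturbs an alternating sum of $k$ singular Liouville bubbles. It has three parts.

1. The error is estimated in $L^p$ on $k$ shrinking annuli.
2. The linearized operator is inverted by a contradiction argument. This uses a blow-up at every scale, compact embeddings of weighted Sobolev spaces, and the nondegeneracy theorem of del Pino, Esposito and Musso [DEM]. Two further rounds of test-function expansions are needed to eliminate the $k$ dilation modes.
3. A fixed point is found in $H^1_0$ using the Moser–Trudinger inequality.

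Pistoia and Ricciardi [PR] extended the theorem to asymmetric exponents by the same scheme, and Figueroa [F] adapted that scheme to pierced domains. Related towers for systems are constructed in [MPW] and [HZ]. I know of no earlier proof of the theorem that avoids part 2.

### What is new

The theorem and the approximate solution are due to [GP]. The contribution here is the proof.

- **Part 2 is replaced by a formula.** In each Fourier mode, a product of $k$ one-bubble factors almost solves the linearized equation of the whole tower, and the Wronskian is explicit (Lemma 2). Variation of constants then gives an approximate inverse, and this is all that is needed.
- **Part 1 is reduced to one exact identity**, formula (9).
- **Part 3 becomes a pointwise estimate**, because we work in a supremum norm.

No compactness argument, nondegeneracy theorem, Fredholm theory or Moser–Trudinger inequality is used. The proof needs only Fourier series, basic facts on harmonic functions and Poisson's equation, and the contraction principle.

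Several ingredients are classical. Logarithmic coordinates for bubble towers appear in [DDM]. Separation of variables and weighted supremum norms for Liouville-type problems appear in [BP] and [DKM]. The one-bubble functions $e^{mt}(n\tanh nt-m)$ are the Jost solutions of a reflectionless potential, and they also underlie [DEM]. Multiplying the factors is suggested by the theory of reflectionless potentials [KM], whose Jost solutions are $e^{mt}$ times a polynomial in $m$. No result of these papers is used below.

## 2. Notation

Write $G(x,0)=-\frac1{2\pi}\ln|x|+H(x)$. Dilating $\Omega$ by a factor $R$ replaces $\lambda$ by $\lambda/R^2$, preserves the statement of the theorem, and adds $\frac1{2\pi}\ln R$ to $H(0)$. So we may assume $H(0)=0$.

We use coordinates $x=e^{t+\mathrm i\theta}$ and put $r=|x|=e^t$. Then

$$r^2\Delta=\partial_t^2+\partial_\theta^2,\qquad dx=r^2\,dt\,d\theta .$$

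A prime denotes $\partial_t$. A function is called *even* if it is invariant under $x\mapsto-x$. Fix $t_*>0$ with $\overline\Omega\subset B(0,e^{t_*})$. All estimates are for $t\le t_*$ and small $\lambda$, and all constants depend only on $\Omega$ and $k$.

Let $\mathcal Pf$ be the harmonic function in $\Omega$ that equals $f$ on $\partial\Omega$. It is even if $f$ is. The maximum principle and the gradient estimate near $0$ give

$$|\mathcal Pf|\le\max_{\partial\Omega}|f|,\qquad |\mathcal Pf(x)-\mathcal Pf(0)|\le Cr\max_{\partial\Omega}|f|. \tag{2}$$

For $1\le j\le k$ put

$$\ell=\ln\frac1\lambda,\qquad \varepsilon=\lambda^{1/(4k-2)},\qquad n_j=2j-1,\qquad b_j=\ln\frac{\lambda}{8n_j^2}.$$

Define the positions $t_j$ of the bubbles by

$$2n_kt_k=b_k,\qquad 2n_jt_j=2n_{j+1}t_{j+1}+b_j+b_{j+1}\quad(j<k). \tag{3}$$

Then $2n_jt_j=-(2k-n_j)\ell+O(1)$, so that $t_{j+1}-t_j=\frac{2k}{4j^2-1}\,\ell+O(1)$. Since $\frac{2k}{4j^2-1}>\frac1{2k}\ge\frac1{4k-2}$, we obtain

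$$e^{t_j-t_{j+1}}\le\varepsilon,\qquad e^{t_k}\le\varepsilon,\qquad e^{2n_jt_j}=O(\lambda),\qquad |t_1|=O(\ell). \tag{4}$$

Set $t_0=-\infty$, $t_{k+1}=+\infty$ and $J_j=(t_{j-1},t_{j+1})$. The density of the $j$-th bubble is

$$q_j(t)=\frac{2n_j^2}{\cosh^2\big(n_j(t-t_j)\big)}=\frac{8n_j^2\sigma_j}{(1+\sigma_j)^2},\qquad\text{where }\ \sigma_j=e^{-2n_j|t-t_j|}.$$

Note that $\sigma_j\le q_j\le C\sigma_j$ and $\int_{\mathbb R}q_j\,dt=4n_j$. Put

$$Q_+=\sum_{j\text{ even}}q_j,\qquad Q_-=\sum_{j\text{ odd}}q_j,\qquad q=Q_++Q_-.$$

Errors will be measured against the weight

$$\omega(t)=\min\{1,e^{2(t-t_1)}\}.$$

Clearly $q=O(\omega)$ and $r^2=O(\omega)$. Moreover,

$$q_iq_j=O(\varepsilon\omega)\ \ (i\ne j),\qquad rq_j=O(\varepsilon\omega),\qquad q_j=O(\varepsilon\omega)\ \text{ outside }J_j. \tag{5}$$

Indeed, $q_j\le Ce^{-2|t-t_j|}$. For $t\ge t_1$ we have $\omega=1$, and (5) follows from (4), using $|t-t_i|+|t-t_j|\ge|t_i-t_j|$ and $re^{-2|t-t_j|}\le e^{t_j}$. For $t\le t_1$ we have $r\le\varepsilon$, $q_1\le C\omega$, and $q_j\le C\varepsilon\omega$ for $j\ge2$, which again gives (5).

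## 3. The approximate solution

The ansatz of [GP] is

$$W=U-\mathcal PU,\qquad U=-2\sum_{j=1}^k(-1)^j\ln\big(r^{2n_j}+e^{2n_jt_j}\big).$$

It is smooth and even, and it vanishes on $\partial\Omega$. Differentiating $U$ twice in $t$ gives

$$r^2\Delta W=Q_--Q_+. \tag{6}$$

**Lemma 1.** *As $\lambda\to0$, $W\to(-1)^k8\pi k\,G(\cdot,0)$ uniformly on compact subsets of $\overline\Omega\setminus\{0\}$. Moreover, in $\Omega$,*

$$E_\pm:=\lambda r^2e^{\pm W}=Q_\pm+O(\varepsilon\omega). \tag{7}$$

*Proof.* Write

$$U=U_0-2\sum_j(-1)^j\ln(1+\sigma_j),\qquad U_0=-4\sum_j(-1)^jn_j\max\{t,t_j\}.$$

Since $\sum_{i\le j}(-1)^in_i=(-1)^jj$, the piecewise linear function $U_0$ has slope $-(-1)^j4j$ on $(t_j,t_{j+1})$ for $0\le j\le k$. For $t\ge t_k$ it equals $-(-1)^k4kt$. We claim that

$$2t+(-1)^jU_0(t)=-b_j-2n_j|t-t_j|\qquad\text{on }\overline{J_j}. \tag{8}$$

The two sides have the same slopes, so it suffices to compare them at $t_j$. For $j=k$ the left side at $t_k$ is $-2n_kt_k=-b_k$. If (8) holds for $j+1$, then evaluating it at $t_j$ and using (3) gives

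$$2t_j+(-1)^jU_0(t_j)=4t_j+b_{j+1}+2n_{j+1}(t_{j+1}-t_j)=-b_j .$$

This proves (8) by downward induction. Exponentiating yields the exact identity

$$\lambda r^2e^{(-1)^jU}=q_j\prod_{i\ne j}(1+\sigma_i)^{-2(-1)^{i+j}}\qquad\text{on }\overline{J_j}. \tag{9}$$

Next we prove (7) with $U$ in place of $W$. Fix the sign $\pm$. Suppose first that $t\in\overline{J_j}$ for some $j$ with $(-1)^j=\pm1$. The right side of (9) is $q_j+O(\sum_{i\ne j}q_iq_j)$, and $t\notin J_i$ for every other $i$ of the same parity. By (5), the right side of (9) is therefore $Q_\pm+O(\varepsilon\omega)$.

If there is no such $j$, then $Q_\pm=O(\varepsilon\omega)$ by (5), and we are in one of two cases:

- $t<t_1$ and the sign is $+$. Then $U_0=2t_1+b_1<0$ by (8).
- $t>t_k$ and the sign is that of $-(-1)^k$. Then $\pm U_0=4kt\le4kt_*$.

In both cases $\lambda r^2e^{\pm U}=O(\lambda r^2)=O(\varepsilon\omega)$, as required.

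Finally, where $r$ is bounded below, (4) gives $U=-(-1)^k4k\ln r+O(\lambda)$. Since $\ln r=2\pi H$ on $\partial\Omega$, the maximum principle gives

$$W-U=(-1)^k8\pi kH+O(\lambda)\qquad\text{in }\overline\Omega.$$

This proves the convergence of $W$. As $H(0)=0$, it also gives $e^{\pm(W-U)}=1+O(r+\lambda)$. Now (7) follows because $rq=O(\varepsilon\omega)$. ∎

## 4. An explicit approximate inverse

By (7), the linearization of (1) at $W$, multiplied by $r^2$, is close to

$$L=\partial_t^2+\partial_\theta^2+q(t).$$

On the Fourier mode $e^{\mathrm im\theta}$ this operator acts as $L_m=\partial_t^2-m^2+q$. For real $m$ define

$$a_j(t)=n_j\tanh\big(n_j(t-t_j)\big),\qquad p_m=\prod_{j=1}^k(a_j-m),\qquad y_m=e^{mt}p_m .$$

The next lemma is the heart of the proof.

**Lemma 2.** *We have*

$$L_my_m=e^{mt}\rho_m,\qquad y_m'\,y_{-m}-y_m\,y_{-m}'=2m\,d_m, \tag{10}$$

*where $\rho_m(t)$ and $d_m(t)$ are polynomials in $m$ with the following properties.*

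*(i) $\rho_m(t)$ has degree at most $k$, and its coefficients are $O(\varepsilon\omega(t))$.*

*(ii) There is $c>0$ such that $|d_m(t)|\ge c(1+|m|)^{2k}$ for every even integer $m$, including $m=0$.*

*Proof.* We have $a_j'=n_j^2-a_j^2=q_j/2$ and $a_j''=-2a_ja_j'$. Hence

$$a_j''+2ma_j'+q_j(a_j-m)=0 .$$

So when the product rule is applied to $e^{-mt}L_my_m=p_m''+2mp_m'+qp_m$, only the cross terms survive:

$$\rho_m=2\sum_{i<j}a_i'a_j'\prod_{\nu\ne i,j}(a_\nu-m).$$

Now (i) follows from (5).

The Wronskian in (10) equals $2mp_mp_{-m}+p_m'p_{-m}-p_mp_{-m}'$. By the product rule this is $2m\,d_m$, with

$$d_m=\prod_\nu(a_\nu^2-m^2)+\sum_ja_j'\prod_{\nu\ne j}(a_\nu^2-m^2).$$

These are exactly the terms of degree $0$ and $1$ in $a_1',\dots,a_k'$ in the expansion of

$$\prod_\nu\big((a_\nu^2-m^2)+a_\nu'\big)=\prod_\nu(n_\nu^2-m^2).$$

Every other term contains a factor $a_i'a_j'=O(\varepsilon)$ with $i\ne j$. Thus

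$$d_m=\prod_\nu(n_\nu^2-m^2)+O\big(\varepsilon(1+|m|)^{2k}\big).$$

Since $n_\nu$ is odd and $m$ is even, $|n_\nu^2-m^2|$ is at least a positive constant times $(1+|m|)^2$. This proves (ii). ∎

Let $X$ be the Banach space of even, real, measurable functions $h$ on $\Omega$ with

$$\|h\|:=\|h/\omega\|_{L^\infty(\Omega)}<\infty .$$

Below, $L$ is applied in the sense of distributions on $\Omega\setminus\{0\}$.

**Lemma 3.** *There is a linear map $T$ on $X$ such that $Th$ is even, continuous on $\overline\Omega\setminus\{0\}$, zero on $\partial\Omega$, and*

$$\|Th\|_\infty\le C\ell^2\|h\|,\qquad \|LTh-h\|\le C\varepsilon\ell^2\|h\|. \tag{11}$$

*Proof.* **Step 1: variation of constants.** For each even $m\ge0$ we construct a continuous kernel $K_m(t,s)$ such that

$$L_mK_m(\cdot,s)=\delta_s+S_m(\cdot,s),\qquad |K_m|\le C\kappa_m(t-s),\qquad |S_m|\le C\varepsilon\omega(t)\,\kappa_m(t-s). \tag{12}$$

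Here $\delta_s$ is the Dirac mass at $s$, the constant $C$ does not depend on $m$, and

$$\kappa_0(\tau)=(1+\tau)\mathbf 1_{\{\tau>0\}},\qquad \kappa_m(\tau)=\frac{e^{-m|\tau|}}m\quad(m\ge2).$$

For $m\ge2$ take

$$K_m(t,s)=-\frac{y_m(\min\{t,s\})\;y_{-m}(\max\{t,s\})}{2m\,d_m(s)} .$$

By (10), $\partial_tK_m$ jumps by $1$ at $t=s$. For $t\ne s$, applying $L_m=L_{-m}$ replaces the factor $p_{\pm m}(t)$ by $\rho_{\pm m}(t)$. Since $|p_{\pm m}|\le C(1+m)^k$, Lemma 2 gives (12).

For $m=0$ let $z=\partial_my_m|_{m=0}$ and

$$\Gamma(t,s)=z(t)y_0(s)-y_0(t)z(s)=\partial_m\big[e^{m(t-s)}p_m(t)p_{-m}(s)\big]_{m=0}.$$

Differentiating the two identities (10) at $m=0$ gives

$$L_0\Gamma(\cdot,s)=\partial_m\big[e^{m(t-s)}\rho_m(t)p_{-m}(s)\big]_{m=0},\qquad z'y_0-zy_0'=d_0 .$$

In particular $\Gamma(s,s)=0$ and $\partial_t\Gamma(s,s)=d_0(s)$. So, by Lemma 2, (12) holds for

$$K_0(t,s)=\mathbf 1_{\{t>s\}}\,\frac{\Gamma(t,s)}{d_0(s)} .$$

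**Step 2: summing the modes.** Extend $h\in X$ by zero outside $\Omega$, and let

$$h_m(t)=\frac1{2\pi}\int_0^{2\pi}h(t,\theta)e^{-\mathrm im\theta}\,d\theta .$$

Then $|h_m|\le\|h\|\,\omega$. Since $h$ is even and $\Omega=-\Omega$, we have $h_m=0$ for odd $m$. Define

$$\phi(t,\theta)=\sum_{m\in2\mathbb Z}e^{\mathrm im\theta}\int_{-\infty}^{t_*}K_{|m|}(t,s)\,h_m(s)\,ds .$$

For $m\ge2$ we have $\int\kappa_m(t-s)\omega(s)\,ds\le2/m^2$. For $m=0$ this integral is at most $C\ell^2$, because $t_*-t_1=O(\ell)$ and $\omega$ decays exponentially to the left of $t_1$.

So the series converges uniformly, and so does the same series with $S_{|m|}$ in place of $K_{|m|}$. The Fourier series of $h$ converges in $L^2_{\rm loc}$. We may therefore apply $L$ term by term in the sense of distributions. By (12), $\phi$ is a real, even, continuous function with

$$|\phi|\le C\ell^2\|h\|,\qquad |L\phi-h|\le C\varepsilon\ell^2\|h\|\,\omega . \tag{13}$$

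**Step 3: the boundary condition.** The function $y_0=\prod_ja_j$ is bounded, and $Ly_0=\rho_0=O(\varepsilon\omega)$. Since every $t_j\to-\infty$, we have $y_0\ge\frac12$ on $\partial\Omega$, and hence $\mathcal Py_0(0)\ge\frac12$. Put

$$\gamma=\frac{\mathcal P\phi(0)}{\mathcal Py_0(0)},\qquad \eta=\mathcal P(\phi-\gamma y_0),\qquad Th=\phi-\gamma y_0-\eta .$$

Then $Th$ is even, depends linearly on $h$, and vanishes on $\partial\Omega$. The choice of $\gamma$ makes $\eta(0)=0$. So (2) and (13) give

$$|\gamma|\le C\ell^2\|h\|,\qquad|\eta|\le Cr\ell^2\|h\|.$$

This proves the first bound in (11). Since $\eta$ is harmonic,

$$LTh-h=(L\phi-h)-\gamma\rho_0-q\eta .$$

The second bound follows from (13), $\rho_0=O(\varepsilon\omega)$ and $rq=O(\varepsilon\omega)$. ∎

## 5. Proof of the theorem

**Existence.** For $u=W+v$, identity (6) gives

$$r^2\big[\Delta u+\lambda(e^u-e^{-u})\big]=Lv+N(v),$$

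where

$$N(v)=E_+e^v-E_-e^{-v}-Q_+(1+v)+Q_-(1-v).$$

By (7) and $Q_\pm=O(\omega)$, we have the pointwise bounds

$$|N(0)|\le C\varepsilon\omega,\qquad |\partial_vN(v)|\le C(\varepsilon+|v|)\,\omega\quad\text{for }|v|\le1. \tag{14}$$

On the ball $B=\{h\in X:\|h\|\le\sqrt\varepsilon\}$ consider the map

$$\Phi(h)=(h-LTh)-N(Th)\in X .$$

For $h\in B$ we have $\|Th\|_\infty\le C\ell^2\sqrt\varepsilon\le1$. By (11) and (14), $\|\Phi(0)\|\le C\varepsilon$, and the Lipschitz constant of $\Phi$ on $B$ is at most

$$C\varepsilon\ell^2+C\big(\varepsilon+\ell^2\sqrt\varepsilon\big)\ell^2 .$$

This is at most $\frac12$ for small $\lambda$, because $\varepsilon$ is a positive power of $\lambda$ and $\ell=\ln(1/\lambda)$. Hence $\Phi$ is a contraction of $B$ into itself. Its fixed point $h$ satisfies $\|h\|\le2\|\Phi(0)\|\le C\varepsilon$ and $LTh+N(Th)=0$.

Thus $u_\lambda=W+Th$ is even and bounded, vanishes on $\partial\Omega$, and solves the equation in $\Omega\setminus\{0\}$ in the sense of distributions. Moreover,

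$$\|u_\lambda-W\|_\infty\le C\varepsilon\ell^2 . \tag{15}$$

The difference between $u_\lambda$ and the Green potential of the bounded function $\lambda(e^{u_\lambda}-e^{-u_\lambda})$ is bounded and harmonic in $\Omega\setminus\{0\}$, and it vanishes on $\partial\Omega$. Its singularity is removable, so it is zero. By elliptic regularity, $u_\lambda$ is a classical solution of (1).

**Asymptotics.** Part (a) follows from (15) and Lemma 1. By (7) and (15),

$$\lambda r^2e^{\pm u_\lambda}=Q_\pm+O(\varepsilon\ell^2\omega). \tag{16}$$

Let $D$ be any fixed open set with $0\in D\subset\Omega$, and integrate (16) over $D$ with respect to $dt\,d\theta$. The error contributes $O(\varepsilon\ell^3)\to0$. Since $t_j\to-\infty$ and $\int_{\mathbb R} q_j\,dt=4n_j$,

$$\int_D\lambda e^{\pm u_\lambda}\,dx\ \longrightarrow\ 8\pi\!\!\sum_{(-1)^j=\pm1}\!\!n_j=4\pi\Big(\sum_jn_j\pm\sum_j(-1)^jn_j\Big)=4\pi\big(k^2\pm(-1)^kk\big).$$

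This proves (b).

Finally, let $r_j=e^{t_j}\le\varepsilon$. On the circle $|x|=r_j$, (16) gives $\lambda r_j^2e^{(-1)^ju_\lambda}\ge2n_j^2-o(1)\ge1$. Hence $(-1)^ju_\lambda\ge\ell$ there, which proves (c). ∎

**Remark (the case $k=1$).** This remark only explains the wording of the theorem and is not part of its proof. For $k=1$, both our solution and that of [GP] satisfy $\int_\Omega\lambda e^{u}\to0$. No such family can change sign.

To see this, let $w$ be the Green potential of $f=\lambda e^u$, so that $u\le w$. The Brezis–Merle inequality [BM, Theorem 1] gives $\int_\Omega\exp(2\pi|w|/\|f\|_1)\le2\pi(\operatorname{diam}\Omega)^2$. Hence $\|e^u\|_2\le C$. Now test (1) with $u^+$ and use $e^s-e^{-s}\le2se^s$ for $s\ge0$:

$$\|\nabla u^+\|_2^2\le2\lambda\|e^u\|_2\|u^+\|_4^2\le C\lambda\|\nabla u^+\|_2^2 .$$

So $u\le0$ for small $\lambda$.
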